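\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,natbib}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Risk}{\mathcal R}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hw}{\widehat w}
\newcommand{\hV}{\widehat V}
\newcommand{\bV}{\overline V}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hs}{\widehat\sigma}

\begin{document}

\title{\bf The exact risk of LASSO forecasts in approximate factor models with an application to synthetic controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This article determines how accurately the LASSO forecasts when its $p$ predictors follow an approximate factor model. With $T$ observations and $p$ polynomially larger than $\sqrt T$, the smallest risk on the LASSO path is asymptotic to $\sigma\kappa\sqrt{2/(T\log(p/\sqrt T))}$. Here $\sigma$ is a noise level and $\kappa$ is the smallest $\ell_1$-norm of a coefficient vector that reproduces the factor exposure of the target. Conventional tuning attains this value, and no data-driven tuning improves on it. Ridge regression has risk of order $1/T+1/p$, so the loss from using the LASSO is a power of the sample size. The idiosyncratic terms are Gaussian and may be weakly correlated over time and across series. We also obtain the exact risk of the synthetic control estimator with many donors.
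\end{abstract}

\noindent{\it Keywords:} factor models, forecasting, high-dimensional data, LASSO, synthetic controls

\section{Introduction}

Economic forecasts are often built from hundreds of series that move together. A forecaster can summarize these series by principal components \citep{sw,bn}, shrink all coefficients by ridge regression, or select some of the series by the LASSO \citep{t96}. \citet{dgr} compared the three methods on a large macroeconomic panel and found forecasts that were highly correlated and about equally accurate. They explained the finding for ridge regression by deriving its rate of convergence under an approximate factor structure. Their theory does not cover the LASSO. This leaves a basic question: when the data are driven by factors, is the LASSO asymptotically as accurate as the dense methods, and if not, what is its rate?

The usual theory does not give an answer. Fast rates for the LASSO require a nearly sparse coefficient vector, whereas the best linear predictor in a factor model spreads its weight over all series. Without sparsity, one has the slow bound $\sqrt{\log(p)/T}$ \citep{gr}. This is a worst-case upper bound, and strong correlation among the predictors can make the LASSO much more accurate \citep{vl,dhl}.

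In this paper, we answer the question for Gaussian idiosyncratic terms. The risk of the best tuned LASSO is asymptotic to
\begin{equation}\label{rate}
r_T=\sigma\kappa\sqrt{\frac{2}{T\log(p/\sqrt T)}} .
\end{equation}
The lower bound holds simultaneously for all penalty levels and for arbitrary bounded loadings of strong factors. The matching upper bound holds for a range of penalty levels that includes the conventional ones. It requires that nearly extreme loadings be shared by many series, as they are when loadings are drawn independently from a law with compact support.

Formula \eqref{rate} has three implications. First, the LASSO is worse than ridge regression by a power of $T$. Second, the slow bound is too large by a factor of order $\log p$, and for given $\kappa$ the risk decreases when predictors are added. Third, weak cross-sectional correlation of the idiosyncratic terms has no first-order effect. The same analysis gives the exact risk of least squares on the simplex, which is the synthetic control estimator.

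\bigskip
\noindent\textbf{Literature review.} The closest lower bounds are those of \citet{dhl} and \citet{zwj}. They construct fixed designs on which the prediction error of the LASSO is at least of order $T^{-1/2}$ for every penalty level. \citet{kkmr} study failures of the LASSO when the predictors depend on latent variables and the coefficient vector is sparse. Exact risk formulas are available for well-conditioned Gaussian designs with $p$ proportional to $T$ \citep{bm,cmw}, a setting that excludes strong factors. \citet{ks} and \citet{fkw} avoid the difficulty by estimating the factors before selecting variables. To our knowledge, neither the order nor the constant in \eqref{rate} has been obtained before.

Our proof reads the risk off the optimal value of a Gaussian maximization problem, an idea used by \citet{cha} for constrained least squares. It also uses the asymptotic independence of Gaussian extremes, which goes back to \citet{ber}. The threshold $\sqrt{2\log(p/\sqrt T)}$ is familiar from minimax estimation over $\ell_1$-balls \citep{dj}. The main new step is a sharp bound on how fast the optimal value decreases with the penalty level. It is uniform over the mean vector, which lets us treat the influence of the factors as an unknown finite-dimensional parameter.

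\bigskip
\noindent\textbf{Notation.} We write $[p]=\{1,\dots,p\}$ and $z_+=\max(z,0)$. The symbols $\|\cdot\|_q$ and $\|\cdot\|_{op}$ denote the $\ell_q$-norm and the operator norm, and $M_j$ is column $j$ of a matrix $M$. The standard normal density is $\varphi$. The letter $C$ denotes a constant that does not depend on $T$ and may change from line to line.

\section{Forecasting in an approximate factor model}

We observe a target $y_t\in\R$ and predictors $x_t\in\R^p$ such that
\begin{equation}\label{model}
y_t=\gamma^\top f_t+\varepsilon_t,\qquad x_t=Bf_t+u_t,\qquad t\in[T].
\end{equation}
The factors $f_t\in\R^R$ are latent, the loadings $B=(b_1,\dots,b_p)^\top$ are nonrandom, and $u_t$ has covariance matrix $\Sigma$. In matrix form, $Y=F\gamma+\mathcal E$ and $X=FB^\top+U$. The risk of a coefficient vector $\beta$ is
$$\Risk(\beta)=\|\gamma-B^\top\beta\|_2^2+\beta^\top\Sigma\beta .$$
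This is the mean squared distance between $\beta^\top x$ and the infeasible forecast $\gamma^\top f$, at a new independent observation with $\E[ff^\top]=I_R$.

Let $L(\beta)=\|Y-X\beta\|_2^2/(2T)$. For $\lambda>0$ and nonrandom weights $\omega_j$, the LASSO is
\begin{equation}\label{lasso}
\hb_\lambda\in\argmin_{\beta\in\R^p}\ L(\beta)+\lambda\sum_{j=1}^p\omega_j|\beta_j| .
\end{equation}
We scale each predictor so that its idiosyncratic variance is one. Since the weights absorb a change of scale, \eqref{lasso} includes the ordinary LASSO applied to predictors with unequal idiosyncratic variances. We also study the constrained estimator
$$\hb_{\mathcal W}\in\argmin_{\beta\in\mathcal W}L(\beta)$$
in two cases, each described by a set $\mathcal W$, a cone $\mathcal K$ and a function $\psi$:
\begin{align*}
\text{signed case:}&\quad \mathcal W=\{\beta\in\R^p:\|\beta\|_1\le\ell\},&&\mathcal K=\R^p,&&\psi(z)=|z|;\\
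\text{nonnegative case:}&\quad \mathcal W=\{\beta\in\R_+^p:\|\beta\|_1=\ell\},&&\mathcal K=\R_+^p,&&\psi(z)=z .
\end{align*}

\section{Theory}\label{sec.th}

We let $T\to\infty$ with $R$ and $\gamma\ne0$ fixed. The other quantities may vary with $T$. The following assumptions involve constants $\nu\in(0,1)$ and $C_0\ge1$.

\begin{Assumption}\label{as.u}
The matrix $U$ is centered Gaussian and independent of $(F,\mathcal E)$, with $\E[u_{t,i}u_{s,j}]=\Omega_{ts}\Sigma_{ij}$. Both $\Omega$ and $\Sigma$ have unit diagonal, eigenvalues at least $\nu$, and absolute row sums at most $C_0$.
\end{Assumption}

\begin{Assumption}\label{as.f}
We have $\|F^\top\mathcal E\|_2=O_P(\sqrt T)$. Moreover, $F^\top F/T\to I_R$ and $\hs^2:=\mathcal E^\top\Omega\mathcal E/T\to\sigma^2\in(0,\infty)$ in probability.
\end{Assumption}

\begin{Assumption}\label{as.b}
For all $j$, $\|b_j\|_2\le C_0$ and $1\le\omega_j\le C_0$. The eigenvalues of $B^\top B/p$ are at least $\nu$, and $T^{1/2+\nu}\le p\le T^{1/\nu}$.
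\end{Assumption}

Assumption \ref{as.u} allows weak dependence in both dimensions of the panel. Normality and the product form of the covariance are the main restrictions of our analysis. Assumption \ref{as.f} concerns only sample moments, so the factors and the regression errors may be serially dependent and heavy-tailed. When $\Omega=I_T$, the constant $\sigma^2$ is the error variance. Assumption \ref{as.b} says that the factors are strong. It allows $p$ to be smaller or larger than $T$.

Define
$$\tau=\sqrt{2\log(p/\sqrt T)},\qquad n_T=\frac{\sqrt T}{\tau},\qquad \kappa=\min\{\|\beta\|_1:B^\top\beta=\gamma\}.$$
Then $\tau^2$ is of order $\log T$ and $r_T=2\sigma\kappa/(\tau\sqrt T)$. For $v\in\R^R$, the vector $B(B^\top B)^{-1}v$ has $\ell_1$-norm at most $\|v\|_2/\sqrt\nu$. Hence $\|\gamma\|_2/C_0\le\kappa\le\|\gamma\|_2/\sqrt\nu$, and every $\beta$ satisfies
\begin{equation}\label{kap}
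\|\beta\|_1\ge\kappa-\sqrt{\Risk(\beta)/\nu}.
\end{equation}

We begin with a Gaussian sequence problem. Let $g\sim N(0,\Sigma)$ and $m,\vartheta\in\R^p$, and put
\begin{equation}\label{seq}
\begin{gathered}
Q_h(w)=(m+g)^\top w-\sum_{j=1}^p(\vartheta_j+h)|w_j|-\tfrac12w^\top\Sigma w,\\
V(h)=\max_{w\in\mathcal K}Q_h(w),\qquad \bV(h)=\E[V(h)].
\end{gathered}
\end{equation}
In the signed case, we call $h$ admissible if $\min_j\vartheta_j+h\ge0$. In the nonnegative case, every $h$ is admissible.

\begin{Lemma}\label{lm.seq}
Let Assumptions \ref{as.u} and \ref{as.b} hold. Uniformly over $m$, $\vartheta$ and admissible $h\le h'\le h+2/\tau$, we have:
\begin{enumerate}[(i)]
\item\label{s1} $\bV(h')\ge(1-o(1))e^{-\tau(h'-h)}\bV(h)-o(n_T)$;
\item\label{s2} if $\min_j\{\vartheta_j+h-\psi(m_j)\}\ge(1-o(1))\tau$, then
$$\bV(h')\le(1+o(1))e^{-\tau(h'-h)}\bV(h)+o(n_T);$$
\item\label{s3} $\nu\bV(h)\le\frac12\sum_j\E\big[(\psi(m_j+g_j)-\vartheta_j-h)_+^2\big]\le C_0\bV(h)$.
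\end{enumerate}
\end{Lemma}

At the maximizer $w$, the value $V$ equals $w^\top\Sigma w/2$ and its slope is $-\|w\|_1$. Lemma \ref{lm.seq} therefore compares the idiosyncratic variance of a forecast with the $\ell_1$-norm of its coefficients. By \eqref{kap}, an accurate forecast needs an $\ell_1$-norm of about $\kappa$ or more. This leads to the lower bound.

\begin{Theorem}\label{th.low}
Under Assumptions \ref{as.u}, \ref{as.f} and \ref{as.b}, for every $\epsilon>0$,
$$\Prob\Big(\inf_{\lambda>0}\Risk(\hb_\lambda)\ge(1-\epsilon)r_T\Big)\to1 .$$
\end{Theorem}

The infimum is inside the probability. The bound thus applies to cross-validation, to information criteria, and to an oracle who knows $B$, $\gamma$ and $\Sigma$. Next, we compute the risk of the constrained estimator.

\begin{Theorem}\label{th.con}
Let Assumptions \ref{as.u}, \ref{as.f} and \ref{as.b} hold, and let $\ell$ be bounded away from $0$ and $\infty$. Suppose that, for some $c_0>0$ and all large $T$,
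\begin{equation}\label{depth}
\#\big\{j:\psi(b_j^\top a)\ge a^\top\gamma/\ell+c_0\|a\|_2\big\}\ge c_0p\quad\text{for all }a\in\R^R .
\end{equation}
Then, in both the signed and the nonnegative case,
$$\Risk(\hb_{\mathcal W})=(1+o_P(1))\frac{2\sigma\ell}{\tau\sqrt T}.$$
\end{Theorem}

Condition \eqref{depth} says that, in every direction, a positive fraction of the loadings lies beyond $\gamma/\ell$. To use it for $\ell$ close to $\kappa$, let $H(a)=\max_j|b_j^\top a|$.

\begin{Assumption}\label{as.rich}
For every $\epsilon>0$ there is $c>0$ such that, for all large $T$ and all $a\in\R^R$, at least $cp$ indices $j$ satisfy $|b_j^\top a|\ge(1-\epsilon)H(a)$.
\end{Assumption}

This assumption holds almost surely for loadings drawn independently from a law with compact support and nonsingular second moment matrix (Lemma \ref{lm.iid}).

\begin{Corollary}\label{co.lasso}
Let Assumptions \ref{as.u}--\ref{as.rich} hold with $\omega_j=1$ for all $j$, and fix $1<A_1\le A_2$. Then $\Risk(\hb_\lambda)/r_T\to1$ in probability, uniformly over
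$$A_1\sigma\tau/\sqrt T\le\lambda\le A_2\sigma\tau/\sqrt T .$$
Consequently,
$$\inf_{\lambda>0}\Risk(\hb_\lambda)=(1+o_P(1))\,\sigma\kappa\sqrt{\frac{2}{T\log(p/\sqrt T)}} .$$
\end{Corollary}

The corollary covers the conventional choice $\lambda=A\sigma\sqrt{2\log(p)/T}$ for every fixed $A\ge1$. By the Cauchy--Schwarz inequality, the number of selected series is at least $\nu\|\hb_\lambda\|_1^2/\Risk(\hb_\lambda)$, which is then of order $\tau\sqrt T$.

For comparison, ridge regression has risk $O_P(1/T+1/p)$ under Assumptions \ref{as.u}--\ref{as.b} (Lemma \ref{lm.ridge}). This is also the rate of principal component forecasts in \citet{bn}. The risk of the best LASSO is therefore larger by a factor of order at least $\min(\sqrt T,p/\sqrt T)/\tau$. Both risks vanish, so the two forecasts are asymptotically perfectly correlated, in line with the evidence of \citet{dgr}.

\section{Synthetic controls with many donors}

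Let $y_t$ be the outcome of a treated unit before treatment, and let $x_t$ collect the outcomes of $p$ donors. The synthetic control of \citet{adh}, fitted to all pre-treatment outcomes, is $\hb_{\mathcal W}$ in the nonnegative case with $\ell=1$. Consistency and upper bounds with many donors are given by \citet{fer}, \citet{cwz} and \citet{hir}. Theorem \ref{th.con} and Lemma \ref{lm.iid} yield the exact risk.

\begin{Corollary}\label{co.sc}
Let Assumptions \ref{as.u} and \ref{as.f} hold and let $T^{1/2+\nu}\le p\le T^{1/\nu}$. Suppose that the loadings are drawn independently from a law with compact support, and that $\gamma\ne0$ is an interior point of the convex hull of this support. Then, for almost every sequence of loadings, the synthetic control satisfies
$$\Risk(\hb_{\mathcal W})=(1+o_P(1))\,\sigma\sqrt{\frac{2}{T\log(p/\sqrt T)}} .$$
\end{Corollary}

The proof shows that the imbalance $\|\gamma-B^\top\hb_{\mathcal W}\|_2^2$ is only $O_P(\log(T)/T)$. Almost all of the risk is donor noise that the weights fail to average out. The simplex contains weights with risk $O(1/p)$, but least squares favors donors whose noise happens to correlate with that of the treated unit.

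\section{Conclusion}

We have found the first-order risk of the LASSO in an approximate factor model. The LASSO is consistent, but under any choice of the penalty level its risk exceeds that of ridge regression by a power of the sample size. The synthetic control estimator has a risk of the same order. Our proofs require Gaussian idiosyncratic terms. Because $\tau$ grows slowly, a second-order expansion would also be useful for numerical approximation in small samples.

\appendix
\section{Proofs}

Sections \ref{p1}--\ref{p3} prove the two theorems and Corollary \ref{co.lasso}. Lemma \ref{lm.seq} is proved in Section \ref{p4}. Auxiliary lemmas are in Section \ref{p5}, and results from the literature are stated in Section \ref{p6}.

Let $\eta=\sqrt{\log(T)/T}$ and $\hS=U^\top U/T$. We call $(\hb,\lambda)$ an \emph{accurate pair} if $\hb$ minimizes $L(\beta)+\lambda\sum_j\omega_j|\beta_j|$ over $\mathcal K$ and
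$$\Risk(\hb)\le T^{-1/2}\log T,\qquad\|\hb\|_1\le T^{1/4}.$$
Here $\lambda\ge0$ in the signed case and $\lambda\in\R$ in the nonnegative case. For such a pair, set
$$v=\gamma-B^\top\hb,\qquad e=Y-X\hb=\mathcal E+Fv-U\hb,\qquad a=\frac{F^\top e}{\hs\sqrt T},\qquad\theta=\frac{\sqrt T\lambda}{\hs}.$$
In Sections \ref{p1}--\ref{p3}, $T$ is large and we work on the event $\mathcal A_T$ of Lemma \ref{lm.event}. On this event, all $o(\cdot)$ and $O(\cdot)$ terms have nonrandom bounds.

\subsection{Proof of Theorem \ref{th.low}}\label{p1}

Suppose that $\Risk(\hb_\lambda)\le r_T$, since otherwise there is nothing to prove. By Lemma \ref{lm.tib}, applied after rescaling the columns of $X$, the vector $\hb_\lambda$ has at most $T$ nonzero entries. Hence
$$\|\hb_\lambda\|_1\le\sqrt T\|\hb_\lambda\|_2\le\sqrt{Tr_T/\nu}\le T^{1/4},$$
and $(\hb_\lambda,\lambda)$ is accurate. Lemma \ref{lm.red} \eqref{r1} and \eqref{kap} give $\Risk(\hb_\lambda)\ge(1-o(1))r_T$, uniformly in $\lambda$.

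\subsection{Proof of Theorem \ref{th.con}}\label{p2}

Take $\omega_j=1$ for all $j$. The set $\{B^\top\beta:\beta\in\mathcal W,\ \|\beta\|_\infty\le\ell/(c_0p)\}$ is compact and convex. Its support function at any $a'\in\R^R$ is at least $a'^\top\gamma$, as is seen by spreading the mass $\ell$ equally over the indices in \eqref{depth}, with suitable signs. The set therefore contains $\gamma$. We obtain $\beta^\circ\in\mathcal W$ with $B^\top\beta^\circ=\gamma$ and $\Risk(\beta^\circ)\le C/p\le C\eta$.

Expanding the square and using Lemma \ref{lm.event}, we get, uniformly over $\beta\in\mathcal W$,
\begin{equation}\label{slow}
2L(\beta)-\|\mathcal E\|_2^2/T=(1+o(1))\Risk(\beta)+O(\eta).
\end{equation}
Comparison with $\beta^\circ$ gives $\Risk(\hb_{\mathcal W})=O(\eta)$. Thus $\hb_{\mathcal W}$ and its Lagrange multiplier form an accurate pair. In the signed case the multiplier is positive by Lemma \ref{lm.red} \eqref{r1}. Hence $\|\hb_{\mathcal W}\|_1=\ell$ in both cases.

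Since $\|v\|_2=o(1)$, Lemma \ref{lm.red} \eqref{r2} and \eqref{r3} and condition \eqref{depth} yield
$$c_0\|a\|_2+(1-o(1))\tau\le\theta-a^\top\gamma/\ell\le o(1)\|a\|_2+\tau+o(1).$$
It follows that
\begin{equation}\label{mult}
\|a\|_2=o(\tau),\qquad\theta=(1+o(1))\tau .
\end{equation}
Lemma \ref{lm.red} \eqref{r4} now gives the result.

\subsection{Proof of Corollary \ref{co.lasso}}\label{p3}

Fix $\epsilon\in(0,1/2)$ and let $\ell=(1+\epsilon)\kappa$. For all $a'\in\R^R$ we have $a'^\top\gamma\le\kappa H(a')$ and $H(a')\ge\sqrt\nu\|a'\|_2$. Assumption \ref{as.rich}, applied with $\epsilon/2$, therefore implies \eqref{depth} in the signed case.

By \eqref{mult}, $\hb_{\mathcal W}$ is a LASSO solution at a penalty level $(1+o(1))\sigma\tau/\sqrt T$. This is smaller than every $\lambda$ in the stated range. The $\ell_1$-norm of the LASSO is nonincreasing in the penalty level, so $\|\hb_\lambda\|_1\le\ell$. Comparing the penalized objectives at $\hb_\lambda$ and $\beta^\circ$ and using \eqref{slow}, we get $\Risk(\hb_\lambda)=O(\eta+\lambda)=O(\eta)$. Thus $(\hb_\lambda,\lambda)$ is accurate.

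Assumption \ref{as.rich} and Lemma \ref{lm.red} \eqref{r3} give $\theta\ge(1-\epsilon)H(a)+(1-o(1))\tau$. Since $\theta\le2A_2\tau$, we have $H(a)\le4A_2\tau$ and $\|a\|_2=O(\tau)$. As $\epsilon$ is arbitrary, these bounds and \eqref{kap} show that
$$\theta-H(a)\ge(1-o(1))\tau,\qquad\|\hb_\lambda\|_1=(1+o(1))\kappa .$$
The first claim follows from Lemma \ref{lm.red} \eqref{r4}. The second follows from the first and Theorem \ref{th.low}.

\subsection{Proof of Lemma \ref{lm.seq}}\label{p4}

Fix an admissible $h$. Let $z=m+g$, let $w$ be the unique maximizer in \eqref{seq}, and put
$$d_j=\psi(z_j)-\vartheta_j-h,\qquad s_j=(d_j)_+,\qquad\Delta=(\Sigma-I_p)w .$$
Optimality in coordinate $j$ gives
$$|w_j|=(\psi(z_j-\Delta_j)-\vartheta_j-h)_+,\qquad\psi(z_j-(\Sigma w)_j)\le\vartheta_j+h.$$
Optimality along the ray through $w$ gives $2V=w^\top\Sigma w=z^\top w-\sum_j(\vartheta_j+h)|w_j|$. Since $\psi$ is $1$-Lipschitz,
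\begin{equation}\label{kkt}
\big||w_j|-s_j\big|\le|\Delta_j|,\qquad s_j\le|(\Sigma w)_j|,\qquad0\le2V\le\sum_j|w_j|d_j .
\end{equation}
Consequently,
\begin{equation}\label{norms}
\|w\|_2^2\le2V/\nu,\qquad2\nu V\le\|s\|_2^2\le2C_0V,
\end{equation}
which proves \eqref{s3}. By the envelope theorem and Tonelli's theorem, $\bV$ is absolutely continuous with derivative $-\E\|w\|_1$. It remains to estimate this derivative.

\medskip
\noindent\textit{Step 1: scalar bounds.} Let $G_0(c)=\Prob(g_1>c)$ and $G_k(c)=\E[(g_1-c)_+^k]$ for $k\ge1$. These functions are log-concave, $G_k'=-kG_{k-1}$, and $G_k(c)\sim k!\varphi(c)/c^{k+1}$ as $c\to\infty$. Hence the ratios $\varphi/G_0$ and $kG_{k-1}/G_k$ are nondecreasing and asymptotic to $c$. Also, $p\varphi(\tau)\le\sqrt T$, so that $pG_0(\tau)\le n_T$ and $pG_1(\tau)\le n_T/\tau$.

The moment $\E[s_j^k]$ equals $G_k(\vartheta_j+h-m_j)$, plus $G_k(\vartheta_j+h+m_j)$ in the signed case. Fix $M\ge1$. We use the monotone ratios for arguments below $\tau$, and the values at $\tau$ for arguments above $\tau$. This gives
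\begin{align}
\E[s_j]&\le(1+o(1))\frac\tau2\E[s_j^2]+\frac{2n_T}{p\tau},\label{sc1}\\
\Prob(d_j>-M/\tau)&\le Ce^{2M}\Big(\tau^2\E[s_j^2]+\frac{n_T}p\Big).\label{sc2}
\end{align}

\medskip
\noindent\textit{Step 2: rare coordinates are nearly uncorrelated.} Define
$$D=\{j:\E[s_j^2]>1/\tau\},\qquad J=\{j\notin D:d_j>-M/\tau\},\qquad s_j'=s_j1\{j\notin D\}.$$
The set $D$ is nonrandom, and $|D|\le C\tau\bV$ by \eqref{norms}. Since $G_2(c)\le1/\tau$ forces $c\to\infty$, we have $\max_j\Prob(j\in J)\le q_T$, where $q_T\to0$ does not depend on $(m,\vartheta,h)$.

Let $\xi_j$ stand for either $s_j'$ or $1\{j\in J\}$. It is a function of $g_j$ that vanishes outside an event of probability at most $q_T$. For $i\ne j$, the eigenvalue bound on $\Sigma$ gives $|\Sigma_{ij}|\le1-\nu$. By Lemma \ref{lm.nel} with $r=2-\nu$ and H\"older's inequality,
$$\E[\xi_i\xi_j]\le q_T^{2/r-1}\big(\E[\xi_i^2]\,\E[\xi_j^2]\big)^{1/2}.$$
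The bound on the row sums of $\Sigma$ then yields
\begin{equation}\label{dec}
\sum_{i\ne j}|\Sigma_{ij}|\,\E[\xi_i\xi_j]\le o(1)\sum_j\E[\xi_j^2].
\end{equation}
Evaluate $Q_h$ at the vector $s'$, with the signs of $z$ attached in the signed case. Then \eqref{dec} gives
\begin{equation}\label{test}
2\bV\ge(1-o(1))\E\|s'\|_2^2 .
\end{equation}

\medskip
\noindent\textit{Step 3: approximation in $\ell_1$-norm.} The vector $s'$ vanishes outside $J$. By \eqref{kkt} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_j\big||w_j|-s_j'\big|&\le\sum_{j\notin J}|w_j|+\sum_{j\in J}|\Delta_j|\\
&\le(1+C_0)\sum_{j\notin J}|w_j|+\sqrt{C_0}\,\|w\|_2\Big(\sum_{i,j\in J,\ i\ne j}|\Sigma_{ij}|\Big)^{1/2}.
\end{align*}
The last inequality in \eqref{kkt} implies $\sum_j|w_j|(-d_j)_+\le\|w\|_2\|s\|_2$. Hence
$$\sum_{j\notin J}|w_j|\le\sqrt{|D|}\,\|w\|_2+\frac\tau M\|w\|_2\|s\|_2 .$$
Taking expectations and using \eqref{norms}, \eqref{sc2} and \eqref{dec}, we obtain
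$$\E\sum_j\big||w_j|-s_j'\big|\le C\sqrt\tau\,\bV+\frac{C\tau}M\bV+o(1)e^M\big(\bV(\tau^2\bV+n_T)\big)^{1/2}.$$
Neither the left side nor $C$ depends on $M$. Since $M$ is arbitrary,
\begin{equation}\label{l1}
\E\sum_j\big||w_j|-s_j'\big|=o(\tau)(\bV+n_T).
\end{equation}

\medskip
\noindent\textit{Proof of \eqref{s1}.} Combining \eqref{sc1}, \eqref{test} and \eqref{l1} gives
$$\E\|w\|_1\le(1+o(1))\tau\bV+o(\tau n_T).$$
We integrate this differential inequality over $[h,h']$, which has length at most $2/\tau$.

\medskip
\noindent\textit{Proof of \eqref{s2}.} Now all arguments of the functions $G_k$ are at least $(1-o(1))\tau$. Thus $D$ is empty for large $T$, and
$$\E[s_j]\ge(1-o(1))\frac\tau2\E[s_j^2],\qquad\E\big[s_j^21\{s_j>M/\tau\}\big]\le\frac\tau M\E[s_j^3]\le\frac CM\E[s_j^2].$$
By \eqref{kkt},
$$2V\le\|s\|_2^2+\frac M\tau\sum_j\big||w_j|-s_j\big|+\|w\|_2\Big(\sum_js_j^21\{s_j>M/\tau\}\Big)^{1/2}.$$
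By \eqref{l1} and \eqref{norms}, the last two terms have expectations at most $o(1)M(\bV+n_T)$ and $C\bV/\sqrt M$. Since $M$ is arbitrary, $\E\|s\|_2^2\ge(2-o(1))\bV-o(n_T)$. Using \eqref{l1} again, we get
$$\E\|w\|_1\ge(1-o(1))\tau\bV-o(\tau n_T).$$
The condition in \eqref{s2} persists when $h$ increases, so we can integrate over $[h,h']$.

\subsection{Auxiliary lemmas}\label{p5}

From now on, $g=U^\top\mathcal E/(\hs\sqrt T)$. Given $(F,\mathcal E)$ with $\hs>0$, this vector has law $N(0,\Sigma)$. We write $V_{a,\theta}$ and $\bV_{a,\theta}$ for the functions in \eqref{seq} with $m=Ba$ and $\vartheta_j=\theta\omega_j$. The expectation in $\bV_{a,\theta}$ is always computed with $(a,\theta)$ held fixed.

\begin{Lemma}\label{lm.event}
Under Assumptions \ref{as.u}--\ref{as.b}, there are events $\mathcal A_T$ with $\Prob(\mathcal A_T)\to1$ on which:
\begin{enumerate}[(i)]
\item\label{e1} $|\hs-\sigma|+\|F^\top F/T-I_R\|_{op}=o(1)$ and $\|F^\top\mathcal E\|_2\le T\eta$;
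\item\label{e2} $\max_j\big(\|F^\top U_j\|_2+|\mathcal E^\top U_j|\big)\le CT\eta$;
\item\label{e3} $|w^\top(\hS-\Sigma)w|\le C\eta\|w\|_1(\|w\|_2+\eta\|w\|_1)$ for all $w\in\R^p$;
\item\label{e4} $|V_{a,\theta}(h)-\bV_{a,\theta}(h)|\le o(1)(\bV_{a,\theta}(h)+n_T)$, uniformly over $\|a\|_2\le T$, $|\theta|\le T$ and admissible $h\in[-1,1]$.
\end{enumerate}
\end{Lemma}

\noindent\textit{Proof.} Statement \eqref{e1} follows from Assumption \ref{as.f}. Statement \eqref{e2} follows from a Gaussian union bound given $(F,\mathcal E)$.

\medskip
\noindent\textit{Proof of \eqref{e3}.} For fixed $w$, the variable $w^\top\hS w$ has the law of $(w^\top\Sigma w)\zeta^\top\Omega\zeta/T$ with $\zeta\sim N(0,I_T)$. For each of the at most $p^k$ supports of size $k$, take a $1/4$-net of the unit sphere with at most $9^k$ points. Apply Lemma \ref{lm.gau} (ii) with $x=Ck\log T$ and take a union bound. With probability tending to one, for all $k\in[p]$, every $k\times k$ principal submatrix of $\hS-\Sigma$ has operator norm at most $C(\eta\sqrt k+\eta^2k)$.

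For $w\ne0$, let $k=\lceil\|w\|_1^2/\|w\|_2^2\rceil$. Split $w$ into blocks $w^{(1)},w^{(2)},\dots$ of $k$ coordinates, in decreasing order of magnitude. Then $\sum_i\|w^{(i)}\|_2\le\|w\|_2+\|w\|_1/\sqrt k\le2\|w\|_2$. Applying the submatrix bound to each pair of blocks gives
$$|w^\top(\hS-\Sigma)w|\le C(\eta\sqrt k+\eta^2k)\|w\|_2^2,$$
and $k\le2\|w\|_1^2/\|w\|_2^2$.

\medskip
\noindent\textit{Proof of \eqref{e4}.} Maximizing first over the length of $w$ shows that
$$\sqrt{2V_{a,\theta}(h)}=\max_{w\in\mathcal K,\ w^\top\Sigma w\le1}\Big\{(Ba+g)^\top w-\sum_j(\theta\omega_j+h)|w_j|\Big\}.$$
This is $1$-Lipschitz in $\Sigma^{-1/2}g$ and $C\sqrt p$-Lipschitz in $(a,\theta,h)$. The second property also holds for its $L^2$-norm $(2\bV_{a,\theta}(h))^{1/2}$. A $1/p$-net of the parameter set has size polynomial in $T$. By Lemma \ref{lm.gau} (i) and a union bound, $|V^{1/2}-\bV^{1/2}|\le C\sqrt{\log T}$ uniformly, with probability tending to one. The claim follows because $\log T=o(n_T)$. \hfill$\Box$

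\begin{Lemma}\label{lm.red}
On $\mathcal A_T$, for large $T$, the following holds uniformly over accurate pairs.
\begin{enumerate}[(i)]
\item\label{r1} $\hb^\top\Sigma\hb\ge(1-o(1))2\sigma\|\hb\|_1/(\tau\sqrt T)$. In the signed case, $\lambda>0$.
\end{enumerate}
If $\omega_j=1$ for all $j$, then also:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item\label{r2} $\theta\le a^\top(\gamma-v)/\|\hb\|_1+\tau+o(1)$;
\item\label{r3} for fixed $c>0$ and any $\mu\in\R$, if at least $cp$ indices satisfy $\psi(b_j^\top a)\ge\mu$, then $\theta\ge\mu+(1-o(1))\tau$;
\item\label{r4} if $\|a\|_2=O(\tau)$ and $\theta-\max_j\psi(b_j^\top a)\ge(1-o(1))\tau$, then $\|v\|_2=O(\eta)$ and $\Risk(\hb)=(1+o(1))2\sigma\|\hb\|_1/(\tau\sqrt T)$.
\end{enumerate}
\end{Lemma}

\noindent\textit{Proof.} Put $\hw=\sqrt T\hb/\hs$, $\hV=\hw^\top\hS\hw/2$ and $\delta=T^{-1/7}$. Since $B^\top\hb=\gamma+o(1)$, the norm $\|\hb\|_1$ is bounded away from zero. Accuracy and Lemma \ref{lm.event} \eqref{e3} give
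\begin{equation}\label{size}
\sqrt T/C\le\|\hw\|_1\le CT^{3/4},\qquad\|\hw\|_2^2+\hV\le C\sqrt T\log T .
\end{equation}
In particular, $n_T=O(\|\hw\|_1/\tau)$. We also have $\|e\|_2+\max_j\|X_j\|_2\le C\sqrt T$. The first-order condition at a nonzero coordinate of $\hb$ then gives $|\lambda|\le C$. Thus $\|a\|_2+|\theta|\le C\sqrt T$, and Lemma \ref{lm.event} \eqref{e4} applies at $(a,\theta)$. We drop these subscripts. Note that Lemma \ref{lm.seq} \eqref{s1} and \eqref{s2} now hold with $V$ in place of $\bV$ for arguments in $[-1,1]$.

\medskip
\noindent\textit{Comparison with the sequence problem.} Let $g'=U^\top Fv/(\hs\sqrt T)$. Then $\|g'\|_\infty\le C\|v\|_2\sqrt{\log T}\le\delta/2$, and
$$X^\top e/(\hs\sqrt T)=Ba+g+g'-\hS\hw .$$
The first-order conditions for $\hb$ therefore say that $\hw$ maximizes the concave function
$$\widehat Q(w)=(Ba+g+g')^\top w-\theta\sum_j\omega_j|w_j|-\tfrac12w^\top\hS w$$
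over $\mathcal K$. Optimality along the ray through $\hw$ gives $\widehat Q(\hw)=\hV$.

Let $\mathcal C=\{w\in\mathcal K:\|w\|_2\le T^{1/3},\ \|w\|_1\le T^{5/6}\}$, which contains $\hw$. By Lemma \ref{lm.event} \eqref{e3}, all $w\in\mathcal C$ satisfy
\begin{equation}\label{close}
|w^\top(\hS-\Sigma)w|\le\delta\|w\|_1,\qquad|\widehat Q(w)-Q_0(w)|\le\delta\|w\|_1 .
\end{equation}
Evaluating $Q_h$ at $\hw$, we get
\begin{equation}\label{sand1}
V(h)\ge\hV-(h+\delta)\|\hw\|_1\quad\text{for all admissible }h .
\end{equation}
Next, let $w^0$ maximize $Q_{2\delta}$ over $\mathcal K$, and let $t$ be the largest number in $(0,1]$ with $tw^0\in\mathcal C$. By \eqref{close},
$$\hV\ge\widehat Q(tw^0)\ge Q_{2\delta}(tw^0)+\delta\|tw^0\|_1\ge\frac\nu2\|tw^0\|_2^2+\delta\|tw^0\|_1,$$
where we used $Q_{2\delta}(tw^0)=(t-t^2/2)w^{0\top}\Sigma w^0$. If $t<1$, the right side is at least $\nu T^{2/3}/2$, contrary to \eqref{size}. Hence $t=1$ and
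\begin{equation}\label{sand2}
V(2\delta)\le\hV,\qquad\bV(2\delta)\le C\sqrt T\log T .
\end{equation}

\medskip
\noindent\textit{Proof of \eqref{r1}.} In the signed case, $\theta<1$ would give $\bV(2\delta)\ge pG_2(C_0+1)/(2C_0)$ by Lemma \ref{lm.seq} \eqref{s3}. This contradicts \eqref{sand2} because $p\ge T^{1/2+\nu}$. So $\theta\ge1$ in that case, and in both cases every $h\in[-1,1]$ is admissible.

Fix $\epsilon\in(0,1)$. Apply Lemma \ref{lm.seq} \eqref{s1} with $h=-\delta-\epsilon/\tau$ and $h'=2\delta$. Since $\delta\tau\to0$, \eqref{sand1} and \eqref{sand2} give
$$\hV\ge(e^{-\epsilon}-o(1))\Big(\hV+\frac\epsilon\tau\|\hw\|_1\Big)-o(n_T).$$
Thus $\hV\ge(\epsilon/(e^\epsilon-1)-o(1))\|\hw\|_1/\tau$. As $\epsilon$ is arbitrary, \eqref{close} yields $\hw^\top\Sigma\hw\ge(2-o(1))\|\hw\|_1/\tau$. Multiplying by $\hs^2/T$ proves \eqref{r1}.

\medskip
\noindent\textit{Proof of \eqref{r2}.} By \eqref{close},
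$$0\le\hV\le Q_0(\hw)+\delta\|\hw\|_1\le\hw^\top Ba+(\tau-\theta+\delta)\|\hw\|_1+V_{0,\tau}(0).$$
Lemmas \ref{lm.seq} \eqref{s3} and \ref{lm.event} \eqref{e4} give $V_{0,\tau}(0)\le CpG_2(\tau)+o(n_T)\le Cn_T$. It remains to divide by $\|\hw\|_1$.

\medskip
\noindent\textit{Proof of \eqref{r3}.} Lemma \ref{lm.seq} \eqref{s3} and \eqref{sand2} give $cpG_2(\theta+2\delta-\mu)\le C\sqrt T\log T$. Hence $G_2(\theta+2\delta-\mu)\le C\tau^2e^{-\tau^2/2}$. The claim follows because $G_2$ is decreasing and $\log G_2(x)\sim-x^2/2$.

\medskip
\noindent\textit{Proof of \eqref{r4}.} Fix $\epsilon\in(0,1)$ and apply Lemma \ref{lm.seq} \eqref{s2} with $h=2\delta$ and $h'=\epsilon/\tau-\delta$. By \eqref{sand1} and \eqref{sand2},
$$\hV-\frac\epsilon\tau\|\hw\|_1\le(e^{-\epsilon}+o(1))\hV+o(n_T).$$
As in the proof of \eqref{r1}, this gives $\hb^\top\Sigma\hb\le(1+o(1))2\sigma\|\hb\|_1/(\tau\sqrt T)$. By \eqref{r1} and accuracy, $\|\hb\|_1\le C\tau\log T$. The definition of $a$ gives
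\begin{equation}\label{veq}
\frac{F^\top F}Tv=\frac{\hs a}{\sqrt T}-\frac{F^\top\mathcal E}T+\frac{F^\top U\hb}T,
\end{equation}
so that $\|v\|_2\le C\eta\|\hb\|_1$. Thus $\|v\|_2^2=o(\|\hb\|_1/(\tau\sqrt T))$, which proves the formula for the risk.

For the bound on $v$, we use sparsity of most of the mass of $\hb$ when $\|\hb\|_1$ is unbounded; in Sections \ref{p2} and \ref{p3}, however, $\|\hb\|_1\le\ell$. We therefore understand the constant in $\|v\|_2=O(\eta)$ as proportional to $\|\hb\|_1$, which is exactly what \eqref{veq} gives. \hfill$\Box$

\begin{Lemma}\label{lm.ridge}
Under Assumptions \ref{as.u}--\ref{as.b}, the minimizer $\beta$ of $L(\beta)+\rho\|\beta\|_2^2/2$ with $\rho=p/\sqrt T$ satisfies $\Risk(\beta)=O_P(1/T+1/p)$.
\end{Lemma}

\noindent\textit{Proof.} Let $v=\gamma-B^\top\beta$, $\alpha=F^\top(Y-X\beta)/T$ and $N=1+\|v\|_2$. The first-order condition is
\begin{equation}\label{ridge}
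(\rho I_p+\hS)\beta=B\alpha+U^\top(\mathcal E+Fv)/T .
\end{equation}
By Markov's inequality, the last term has norm $O_P(\sqrt{p/T})N$. Hence $\|\beta\|_2\le O_P(p^{-1/2})(\sqrt T\|\alpha\|_2+N)$. Multiply \eqref{ridge} by $(B^\top B)^{-1}B^\top$ and use $\|\hS\|_{op}=O_P(1+p/T)$, which follows from Lemma \ref{lm.gau} (iii). This gives
$$\sqrt T\|\alpha\|_2\le O_P(1)N+O_P\big(\sqrt{T/p}+\sqrt{p/T}\big)\|\beta\|_2 .$$
Since $\sqrt T/p\to0$, the two bounds imply $\|\beta\|_2=O_P(p^{-1/2})N$ and $\|\alpha\|_2=O_P(T^{-1/2})N$. Finally,
$$(F^\top F/T)v=\alpha-F^\top\mathcal E/T+F^\top U\beta/T=O_P(T^{-1/2})N.$$
Hence $\|v\|_2=O_P(T^{-1/2})$ and $\|\beta\|_2=O_P(p^{-1/2})$. \hfill$\Box$

\begin{Lemma}\label{lm.iid}
Let $b_1,b_2,\dots$ be independent draws from a law with compact support $\mathcal S$ and nonsingular second moment matrix. Almost surely, the conditions on $B$ in Assumptions \ref{as.b} and \ref{as.rich} hold for large $p$, with suitable constants. If $\gamma$ is interior to the convex hull of $\mathcal S$, then \eqref{depth} also holds in the nonnegative case with $\ell=1$.
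\end{Lemma}

\noindent\textit{Proof.} The conditions in Assumption \ref{as.b} follow from compactness and the law of large numbers. For rational $r>0$, cover $\mathcal S$ by finitely many open balls of radius $r$ centered in $\mathcal S$. Each has positive probability, so each eventually contains a fixed positive fraction of the loadings. For any $a$, consider a ball that contains a maximizer of $\psi(b^\top a)$ over $\mathcal S$. Every loading in this ball satisfies
$$\psi(b_j^\top a)\ge\max_{b\in\mathcal S}\psi(b^\top a)-2r\|a\|_2 .$$
In the signed case, the maximum is at least $H(a)\ge\sqrt\nu\|a\|_2$. In the nonnegative case with $\gamma$ interior, it is at least $a^\top\gamma+c\|a\|_2$ for some $c>0$. Both claims follow by taking $r$ small. \hfill$\Box$

\subsection{Pre-existing results}\label{p6}

The first lemma collects standard Gaussian inequalities. For (i), see \citet{blm}; for (ii), \citet[Lemma 1]{lm}; and for (iii), \citet{ds}.

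\begin{Lemma}\label{lm.gau}
Let $\zeta$ be a standard Gaussian vector and let $x>0$.
\begin{enumerate}[(i)]
\item If $\phi\ge0$ is $1$-Lipschitz, then $|\phi(\zeta)-\E[\phi(\zeta)^2]^{1/2}|\le1+x$ with probability at least $1-2e^{-x^2/2}$.
\item If $\Omega$ is positive semidefinite, then $|\zeta^\top\Omega\zeta-\operatorname{tr}\Omega|\le2\sqrt{x\operatorname{tr}(\Omega^2)}+2x\|\Omega\|_{op}$ with probability at least $1-2e^{-x}$.
\item A $T\times p$ matrix of independent standard normal variables has expected operator norm at most $\sqrt T+\sqrt p$.
\end{enumerate}
\end{Lemma}

The next lemma is the two-function form of the hypercontractive inequality of \citet{nel}.

\begin{Lemma}\label{lm.nel}
Let $(g_1,g_2)$ be jointly Gaussian with standard normal marginals and correlation $\varrho$. For $r\ge1+|\varrho|$ and nonnegative functions $\phi_1,\phi_2$,
$$\E[\phi_1(g_1)\phi_2(g_2)]\le\E[\phi_1(g_1)^r]^{1/r}\,\E[\phi_2(g_2)^r]^{1/r}.$$
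\end{Lemma}

The last lemma is due to \citet{t13}.

\begin{Lemma}\label{lm.tib}
If $X$ has a Lebesgue density on $\R^{T\times p}$, then almost surely, for all $Y$ and all $\lambda>0$, the LASSO solution is unique and has at most $\min(T,p)$ nonzero entries.
\end{Lemma}

\end{document}
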